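\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\calM}{\mathcal M}
\newcommand{\calS}{\mathcal S}
\newcommand{\calG}{\mathcal G}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\B}{\mathsf B}
\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\bd}{\mathbf d}
\newcommand{\bw}{\mathbf w}

\title{Rankin--Selberg L-functions and twisted homological theta lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

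\begin{document}

\begin{abstract}
Chen, Li, Long, Tang and Zou showed that higher type II theta lifts vanish when a Godement--Jacquet L-function is holomorphic at a critical point. We extend their theorem to the Weil representation tensored with an arbitrary irreducible representation $\sigma$. There are three results: 1. higher Ext spaces vanish unless poles of Rankin--Selberg L-functions form a cycle; 2. for unitary representations in the natural range this condition is also necessary; 3. for unitary or generic $\sigma$ we determine exactly when the twisted Weil representation is projective. All three apply as well to restriction from $\mathrm{GL}_N$ to $\mathrm{GL}_n$ in any corank.
\end{abstract}

\maketitle

\section{Introduction and main results}

Poles of local L-functions often detect the failure of a branching functor to be exact. We study this principle for a family of problems containing both the type II theta lifting and the Gan--Gross--Prasad problem for general linear groups.

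Let $F$ be a non-Archimedean local field of characteristic zero, $G_n=\mathrm{GL}_n(F)$ and $\nu=|\det|$. The Weil representation of $G_n\times G_m$ acts on the Schwartz space $\calS(M_{n,m})$ of $n\times m$ matrices by
\[
(\omega_{n,m}(g,h)\varphi)(X)=\nu(g)^{-m/2}\nu(h)^{n/2}\varphi(g^{-1}Xh).
\]
Fix integers $N\ge n\ge1$ and $m\ge0$ with
\[
c:=m+N-n\ge1 .
\]
For irreducible representations $\sigma$ of $G_N$ and $\pi$ of $G_n$, we consider
\[
\Omega_\sigma=\omega_{n,m}\otimes\sigma|_{G_n}\qquad\text{and}\qquad \Ext^i_{G_n}(\Omega_\sigma,\pi).
\]
The main case is $N=n$, $c=m$. If moreover $\sigma$ is the trivial representation $\one_n$, these spaces are dual to the big theta lift $\Theta_{n,m}(\pi)=(\omega_{n,m}\otimes\pi^\vee)_{G_n}$ and its higher analogues.

\subsection{The untwisted case \`a la Chen--Li--Long--Tang--Zou}

Building on Adams--Prasad--Savin \cite{APS} and Fang--Sun--Xue \cite{FSX}, these authors proved the following \cite[Thm.~1.4, Thm.~1.10]{CLLTZ}.

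\begin{Thm}\label{T:old}
Let $n\le m$ and $s_0=\frac{1+m-n}{2}$.
\begin{enumerate}
\item If $L(s,\pi)$, respectively $L(s,\pi^\vee)$, is holomorphic at $s_0$, then $\Ext^{>0}_{G_n}(\omega_{n,m},\pi)=0$, and $\Theta_{n,m}(\pi)$ is $\one_{m-n}\times\pi^\vee$, respectively $\pi^\vee\times\one_{m-n}$.
\item $\omega_{n,m}$ is a projective $G_n$-module exactly when $m\ge2n-1$.
\end{enumerate}
\end{Thm}

Since then, Wu \cite{Wu} has split off the Speh factors with holomorphic L-function from the lift of an Arthur type representation, and has computed the big theta lift of a Speh representation. Droschl \cite{Dr} has computed all higher lifts of ladder representations, and Geng--Wu \cite{GW} have treated Archimedean fields. These results concern $\sigma=\one_n$.

\subsection{The case $c=1$ \`a la Chan--Savin}

For $m=0$ and $N=n+1$, Chan--Savin \cite{CS21} proved Prasad's conjecture that higher Ext spaces vanish for generic $\sigma$ and $\pi$. Chan extended this to standard modules \cite{Ch23}. He also showed \cite{Ch21} that $\sigma|_{G_n}$ is projective exactly when $\sigma$ is essentially square-integrable or a product of two cuspidal representations of the same group.

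\subsection{Main result I: Ext-vanishing for an arbitrary twist}

Write an irreducible representation as a Langlands quotient $\alpha=LQ(\St(\Delta_1)\times\cdots\times\St(\Delta_r))$, where $\Delta_i=\{\rho_i\nu^{a_i},\dots,\rho_i\nu^{b_i}\}$ and $a_i\le b_i$. We define two smaller Langlands quotients:
\begin{itemize}
\item $\alpha^\flat$ retains those $\Delta_i$ for which $\alpha$ embeds in some $\rho_i\nu^{b_i}\times\alpha'$;
\item $\alpha^\sharp$ retains those $\Delta_i$ for which $\alpha$ embeds in some $\alpha'\times\rho_i\nu^{a_i}$.
\end{itemize}
For example, $\one_n^\flat$ and $\one_n^\sharp$ are the characters $\nu^{-(n-1)/2}$ and $\nu^{(n-1)/2}$ of $G_1$. We write
\[
\alpha\to\beta\quad\text{if both $L(s,\alpha^\flat\times\beta^\vee)$ and $L(s,\alpha\times(\beta^\sharp)^\vee)$ have a pole at $s=c/2$.}
\]
In that case $L(s,\alpha\times\beta^\vee)$ has a pole there too. Let $\ell(\alpha)$ be the largest length of a segment in the \emph{Zelevinsky} multisegment of $\alpha$.

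\begin{Thm}\label{T:I}
Let $\sigma=\sigma_1\times\cdots\times\sigma_p$ and $\pi=\pi_1\times\cdots\times\pi_q$ be irreducible representations of $G_N$ and $G_n$; we allow $p=1$ and $q=1$. Suppose that the graph formed by the arrows $\sigma_i\to\pi_j$ and $\pi_j\to\sigma_i$ has no oriented cycle. Then
\[
\Ext^i_{G_n}(\Omega_\sigma,\pi)=0\qquad\text{for all }i>0,
\]
and $\Hom_{G_n}(\Omega_\sigma,\pi)\ne0$ if and only if $\ell(\sigma)\le c$ and $\ell(\pi)\le c$.
\end{Thm}

\begin{Cor}\label{C:I}
The higher Ext spaces vanish in each of the following cases.
\begin{enumerate}
\item $L(s,\sigma\times\pi^\vee)$ or $L(s,\sigma^\vee\times\pi)$ is holomorphic at $s=c/2$.
\item $\sigma$ and $\pi$ are generic.
\item $\sigma=\one_n$, $n\le m$, and $\pi=\pi_1\times\pi_2$ with $L(s,\pi_1^\vee)$ and $L(s,\pi_2)$ holomorphic at $s_0$. In this case $\Theta_{n,m}(\pi)\simeq\pi_1^\vee\times\one_{m-n}\times\pi_2^\vee$.
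\end{enumerate}
\end{Cor}

Theorem \ref{T:old}(1) is case (3) with one factor absent. Our hypothesis is strictly weaker even in equal rank; see Section \ref{S:ex}. For $m=0$ and $N=n+1$, case (1) answers \cite[Que.~1.14]{CLLTZ} and case (2) is the theorem of Chan--Savin.

\subsection{Main result II: the converse for unitary representations}

An \emph{essentially Speh} representation is one of the form
\[
u(\Delta,l)=LQ\big(\St(\Delta)\nu^{l-1}\times\cdots\times\St(\Delta)\nu\times\St(\Delta)\big).
\]
Its \emph{shape} is $(f,k,l)$ if $\Delta$ consists of $k$ cuspidal representations of $G_f$. An irreducible product of such representations is said to be of \emph{Speh type}. All unitary \cite{Ta86} and all generic \cite{Ze} irreducible representations are of Speh type. We call $u$ and $u'$ \emph{coupled} if both $L(s,u\times u'^\vee)$ and $L(s,u'\times u^\vee)$ have a pole at $c/2$.

\begin{Thm}\label{T:II}
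Let $\sigma=u_1\times\cdots\times u_p$ and $\pi=u'_1\times\cdots\times u'_q$ be of Speh type, with $\ell(\sigma),\ell(\pi)\le c$. Then $\Ext^{>0}_{G_n}(\Omega_\sigma,\pi)=0$ if and only if no $u_i$ is coupled with any $u'_j$.

If $\sigma$ and $\pi$ are of Arthur type, this holds if and only if $L(s,\sigma\times\pi^\vee)$ is holomorphic at $s=c/2$.
\end{Thm}

The condition on $\ell$ is automatic when $n\le m$. So in the whole range of Theorem \ref{T:old}, Ext-vanishing is decided for all unitary $\sigma$ and $\pi$.

\subsection{Main result III: projectivity}

\begin{Thm}\label{T:III}
Let $\sigma$ be of Speh type, with factors of shapes $(f_j,k_j,l_j)$. The following are equivalent:
\begin{enumerate}
\item $\Omega_\sigma$ is a projective $G_n$-module;
\item $\Ext^{>0}_{G_n}(\Omega_\sigma,\pi)=0$ for all irreducible $\pi$;
\item $f_j(c+1+k_j-l_j)>n$ for all $j$.
\end{enumerate}
\end{Thm}

For $\sigma=\one_n$, condition (3) reads $m\ge 2n-1$. For $m=0$ and $N=n+1$ it gives Chan's list. For $m=0$ in general, it classifies the unitary or generic representations of $G_N$ with projective restriction to $G_n$.

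\subsection{The method and its limits}

We obtain a multiple of $\Omega_\sigma$ from $\sigma$ by applying $c$ functors of Bessel or Fourier--Jacobi type, and we let the intermediate ranks vary. Factors of $\sigma$ and $\pi$ can then be removed one at a time. For $c=1$ this strategy and the underlying filtration are due to Chan \cite[\S5]{Ch22}, \cite{Ch23}, following \cite{BZ,CS21}. For non-vanishing we treat one coupled pair and insert the other factors by a deformation argument. Non-vanishing results for $c=1$ can be found in Chan--Qadri \cite{CQ}.

The converse of Theorem \ref{T:I} is false for general irreducible representations (Section \ref{S:ex}). We do not obtain a necessary and sufficient condition outside Speh type.

\subsection*{Organization of the paper}
Section 2 collects known facts, and Section 3 constructs the filtrations. Sections 4, 5 and 6 prove the three main results. Section 7 contains two examples.

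\subsection*{Notations and conventions}
\begin{itemize}
\item Representations are smooth and complex, and $\calM(G)$ is their category. We write $\deg X=n$ for $X\in\calM(G_n)$. The trivial representation of $G_0$ is $\C$, and objects of negative degree are zero.
\item $\times$ is normalized induction, and $r_{a,b}$ is the normalized Jacquet functor to $G_a\times G_b$. Compact induction $\ind$ is unnormalized. We fix a non-trivial character $\psi$ of $F$.
\item $\supp$ denotes cuspidal support, a multiset.
\item For $\bn=(n_0,\dots,n_c)$ we put $\bn^*=(n_c,\dots,n_0)$. Sequences are added and compared termwise.
\end{itemize}

\section{Some backgrounds}

\subsection{A symmetric form of Ext}
Let $\iota(g)=w\,{}^tg^{-1}w$, with $w$ the antidiagonal permutation matrix. Then $(A\times B)^\iota\simeq B^\iota\times A^\iota$, and $\pi^\iota\simeq\pi^\vee$ for irreducible $\pi$ (Gelfand--Kazhdan). For a product $G$ of general linear groups, apply $\iota$ factorwise and put
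\[
\langle X,X'\rangle=(X\otimes X'^\iota)_G .
\]
Let $H_i(X,X')$ be the left derived functors of this pairing. They are symmetric, commute with direct sums, vanish for large $i$, and satisfy the K\"unneth formula. For irreducible $\pi$, and for $\deg A=a$, $\deg B=b$, we have
\begin{equation}\label{E:frob}
H_i(X,\pi)^*\simeq\Ext^i_G(X,\pi),\qquad H_*(A\times B,X)\simeq H_*(B\boxtimes A,r_{b,a}X).
\end{equation}

Exact functors $T,T'$ are \emph{transposes} if $\langle TX,X'\rangle\simeq\langle X,T'X'\rangle$ naturally. Then $T$ takes projective objects to flat ones, so $H_*(TX,X')\simeq H_*(X,T'X')$.

\subsection{The Bernstein center}
The center $\fZ(G)$ of $\calM(G)$ is the ring of regular functions on the variety of cuspidal supports \cite{Be}. It acts on $H_*(X,X')$ in the same way through either argument. Hence $H_*(A,B)=0$ for irreducible $A,B$ with different supports.

Call $X$ \emph{null at} a support $\theta$ if it is killed by some $z\in\fZ(G)$ with $z(\theta)\ne0$. If $A$ is irreducible and $\supp A\not\subset\theta$, then $A\times X$ and $X\times A$ are null at $\theta$. Indeed, take $z$ vanishing on the closed set of supports that contain $\supp A$.

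\subsection{Segments and derivatives}
We write $[a,b]_\rho=\{\rho\nu^a,\dots,\rho\nu^b\}$, with $\rho$ unitary cuspidal and $a\le b$ real. Let $Z(\mathfrak m)$ be the representation with Zelevinsky multisegment $\mathfrak m$ \cite{Ze}. A \emph{left part} (respectively \emph{right part}) of $\alpha$ is an irreducible $A$ of positive degree such that some $A\boxtimes B$ (respectively $B\boxtimes A$) is a subquotient of a Jacquet module of $\alpha$. Here $\deg B=0$ is allowed. The non-zero Jacquet modules of $\St[a,b]_\rho$ are $\St[x+1,b]_\rho\boxtimes\St[a,x]_\rho$.

Let $\calG_i$ be the Gelfand--Graev representation of $G_i$. It is projective \cite[App.~A]{CS19}. The Bernstein--Zelevinsky derivative $A^{(i)}$ is obtained by pairing the second factor of $r_{a-i,i}A$ with $\calG_i$. For $\ba=(a_0\ge\cdots\ge a_c\ge 0)$ with $a_0=\deg A$, let $A^{[\ba]}$ be the iterated derivative with successive degrees $a_t$. If $a_c>0$, its constituents are left parts of $A$.

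For $\alpha=Z(\mathfrak m)$, let $\mathfrak m_t$ arise by deleting the top $t$ elements of each segment. Put
\[
\alpha\{t\}=\nu^{t/2}Z(\mathfrak m_t),\qquad d_t(\alpha)=\deg\alpha\{t\},\qquad \bd(\alpha)=(d_0(\alpha),\dots,d_c(\alpha)).
\]
The sequence $\bd(\alpha)$ is convex and additive in irreducible products, and $d_c(\alpha)=0$ if and only if $\ell(\alpha)\le c$. By the Leibniz rule, a derivative of a product of $Z(\Delta)$'s shortens each segment by at most one. The highest derivative of $Z(\mathfrak m)$ is $Z(\mathfrak m_1)$ \cite[Thm.~8.1]{Ze}. Therefore
\begin{equation}\label{E:der}
\alpha^{[\ba]}\ne0\ \Longrightarrow\ \ba\ge\bd(\alpha),\qquad\text{and}\qquad \nu^{c/2}\alpha^{[\bd(\alpha)]}=\alpha\{c\}.
\end{equation}

\subsection{Speh representations and L-functions}\label{S:speh}
Picture $u=u([a,b]_\rho,l)$ as a rectangle with $l$ rows and $k=b-a+1$ columns, with $\rho\nu^{b+i-j}$ in box $(i,j)$. The rows form its Langlands multisegment and the columns its Zelevinsky multisegment \cite{Ta86}. Its central exponent is $e(u)=(a+b+l-1)/2$.

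By \cite{KL} and the Zelevinsky involution, each Jacquet module of $u$ is a direct sum of terms $Z(\mu)\boxtimes Z(\mu')$. Here $\mu$ runs over the Young diagrams of the given size in the rectangle, with corner $(1,1)$, and $\mu'$ is the complement of $\mu$; both are read by columns. In particular, the support of every left part contains $\rho\nu^b$, and that of every right part contains $\rho\nu^{a+l-1}$.

We need two more facts. By \cite[Thm.~8.2]{JPSS},
\begin{equation}\label{E:pole}
L\big(s,\St[a,b]_\rho\times\St[a',b']_{\rho'}^\vee\big)\text{ has a pole at }0\iff \rho\simeq\rho',\ a-a'\in\mathbb Z,\ a\le a'\le b\le b'.
\end{equation}
General Rankin--Selberg L-functions are products of these over Langlands segments. By the duality theorem \cite[Thm.~2]{NP}, if $\Delta$ has length $k$, then
\begin{equation}\label{E:dual}
H_k(\St(\Delta),Z(\Delta))\ne0 .
\end{equation}

\section{The twisted Weil representation}

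\subsection{The mirabolic subgroup}
Let $P_n\subset G_n$ be the mirabolic subgroup, and let $\Phi^\pm,\Psi^\pm$ be the normalized functors of \cite[\S3]{BZ}. Put $\gamma_j=(\Phi^+)^{j-1}\C\in\calM(P_j)$ and $\tau^{(j)}=\Psi^-(\Phi^-)^{j-1}\tau$. We write $\tau|_G$ for restriction from $P_n$ to $G_{n-1}$.

Let $Q\subset G_{a+b}$ be the stabilizer of the span of $e_1,\dots,e_a$, respectively of $e_1,\dots,e_{a-1},e_{a+b}$. Then $Q\cap P_{a+b}$ maps onto $G_a\times P_b$, respectively $P_a\times G_b$. Twisting by $\delta_Q^{1/2}$ and inducing compactly to $P_{a+b}$ defines products $A\times\tau$ and $\tau\times X$. They are associative by induction in stages, and $(A\times\tau)|_G=\nu^{1/2}A\times\tau|_G$.

By \cite[3.5, 4.13]{BZ}, the functors $\Phi^\pm,\Psi^\pm$ commute with $A\times-$, and every $\tau$ has a functorial filtration with pieces $\tau^{(j)}\times\gamma_j$. Pieces with larger $j$ lie lower, the lowest being a subobject. Moreover $\Psi^-(\tau\times X)=\Psi^-\tau\times X$, and there are exact sequences
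\begin{gather}
0\to A|_P\times X\to(A\times X)|_P\to A\times X|_P\to0,\label{E:BZ1}\\
0\to\Phi^-\tau\times X\to\Phi^-(\tau\times X)\to\Psi^-\tau\times X|_P\to0 .\label{E:BZ2}
\end{gather}
Here $X|_P=0$ if $\deg X=0$, and $\Phi^-=0$ on $\calM(P_1)$.

\subsection{Decomposition into $c$ steps}
Define exact functors $\B_k:\calM(G_n)\to\calM(G_{n+k})$ by
\[
\B_kX=(\gamma_{k+1}\times X)|_G\quad(k\ge0),\qquad \B_{-k}X=\big((\Phi^-)^{k-1}X|_P\big)|_G\quad(k\ge1).
\]
They commute with direct sums. The functor $\B_{-1}$ is restriction, and
\[
\B_0X=\ind_{G_n}^{P_{n+1}}(\nu^{-1/2}X)|_{G}=\omega_{n,1}\otimes X.
\]

\begin{Lem}\label{L:transpose}
$\B_k$ and $\B_{-k}$ are transposes.
\end{Lem}

\begin{proof}
For $k=0$, the Fourier transform gives $\omega_{n,1}^\iota\simeq\omega_{n,1}$.

Let $k\ge1$. The representation $\gamma_{k+1}\times X$ is killed by $\Psi^-$, so by \eqref{E:BZ2} it equals $\Phi^+(\gamma_k\times X)$. Hence $\B_kX=\ind_{P_{n+k}}^{G_{n+k}}\nu^{1/2}(\gamma_k\times X)$. Unfold the definition, permute the last $n+1$ coordinates cyclically, and apply $\iota$. This gives
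\[
(\B_kX)^\iota\simeq\ind_{G_nU}^{G_{n+k}}\big(\nu^{(k-1)/2}X^\iota\otimes\psi_U^{-1}\big),
\]
where $U$ is the standard unipotent radical of type $(n+1,1,\dots,1)$ and $\psi_U(u)=\psi(\sum_{i>n}u_{i,i+1})$. The modulus character of $G_nU$ is $\nu^{k-1}$. Therefore
\[
\langle\B_kX,X'\rangle\simeq\big(X^\iota\otimes\nu^{-(k-1)/2}X'_{U,\psi_U}\big)_{G_n}=\langle X,\B_{-k}X'\rangle .\qedhere
\]
\end{proof}

For an integer sequence $\bn=(n_0,\dots,n_c)$, put
\[
\B_\bn=\B_{n_c-n_{c-1}}\circ\cdots\circ\B_{n_1-n_0}:\calM(G_{n_0})\to\calM(G_{n_c}).
\]
It is zero if some $n_t<0$, and its transpose is $\B_{\bn^*}$.

Let $\bw=(N,\dots,N,N-1,\dots,n)$, with $m+1$ entries equal to $N$. Then $\B_\bw\sigma=(\omega_{N,m}\otimes\sigma)|_{G_n}$ is a non-zero direct sum of copies of $\Omega_\sigma$. So it suffices to prove the three main theorems for $\B_\bw\sigma$. Since $\bw$ is concave,
\begin{equation}\label{E:convex}
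\text{every convex sequence $\bn$ with $n_0=N$ and $n_c=n$ satisfies }\bn\le\bw .
\end{equation}

\subsection{The filtration on a product}

\begin{Prop}\label{P:product}
$\B_\bn(A\times X)$ has a finite functorial filtration with pieces
\[
\nu^{c/2}A^{[\ba]}\times\B_{\bn-\ba}X,\qquad \deg A=a_0\ge\cdots\ge a_c\ge0 .
\]
Lexicographically smaller $\ba$ lie lower.
\end{Prop}

\begin{proof}
By iteration it suffices to filter $\B_k(A\times X)$ by the pieces $\nu^{1/2}A^{(i)}\times\B_{k+i}X$, with larger $i$ lower. For any $\tau$, the filtration of $\tau$ shows that $(\tau\times X)|_G$ has pieces
\begin{equation}\label{E:tau}
(\tau^{(j)}\times\gamma_j\times X)|_G=\nu^{1/2}\tau^{(j)}\times\B_{j-1}X,\qquad j\geq1 .
\end{equation}

If $k\ge0$, take $\tau=\gamma_{k+1}\times A$. By \eqref{E:BZ2}, $\tau^{(j)}=0$ for $j\le k$, and $\tau^{(k+1+i)}=A^{(i)}$. This is the claim.

Let $k=-r<0$. By \eqref{E:BZ1}, \eqref{E:BZ2} and induction on $r$, the representation $(\Phi^-)^{r-1}(A\times X)|_P$ has the subobject $\big((\Phi^-)^{r-1}A|_P\big)\times X$. The quotient has pieces $A^{(i)}\times(\Phi^-)^{r-1-i}X|_P$ for $0\le i<r$. On restriction these give the terms with $i<r$. By \eqref{E:tau}, the subobject gives the terms with $i\ge r$.
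\end{proof}

The proposition holds for sequences of any length. Taking $X=\C$ and using \eqref{E:der}, we obtain for irreducible $\alpha$
\begin{equation}\label{E:min}
\B_{(d_0(\alpha),\dots,d_t(\alpha))}\alpha\simeq\alpha\{t\}.
\end{equation}

\subsection{Jacquet modules}
Put $\calG_\ba=\calG_{a_0-a_1}\times\cdots\times\calG_{a_{c-1}-a_c}$, a projective representation. Let $I_\ba$ be the functor $C\mapsto\calG_\ba\times\nu^{-c/2}C$.

\begin{Prop}\label{P:jacquet}
Let $n_c=b+a$. Then $r_{b,a}\B_\bn X$ has a finite filtration with pieces
\[
(\B_{\bn-\ba^*}\boxtimes I_\ba)(r_{n_0-a_c,a_c}X),\qquad a=a_0\ge\cdots\ge a_c\ge0 .
\]
In particular $\B_\bn\C$ is a direct sum of representations $\calG_\ba$, hence projective.
\end{Prop}

\begin{proof}
By \eqref{E:frob}, $I_\ba$ is the transpose of $A\mapsto\nu^{c/2}A^{[\ba]}$. Pairing with a regular representation is the identity functor, so
\[
r_{b,a}\B_\bn X\simeq\big\langle X,\B_{\bn^*}(\calS(G_a)\times\calS(G_b))\big\rangle ,
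\]
where $G_b\times G_a$ acts through the second regular actions. Filter the right argument by Proposition \ref{P:product}. The pairing of $X$ with the piece indexed by $\ba$ is the term in the statement. This term is exact in $X$. So each piece is flat, and the filtration survives the pairing. For the last assertion take $X=\C$ and $b=0$.
\end{proof}

\subsection{Varying the intermediate ranks}

\begin{Lem}\label{L:mono}
Let $\bn\le\bn'$ have the same first entry and the same last entry. If $H_i(\B_\bn X,X')\ne0$, then $H_i(\B_{\bn'}X,X')\ne0$.
\end{Lem}

\begin{proof}
We may assume that one entry $n_t$ increases by one. By Lemma \ref{L:transpose}, it is enough to show that $H_i(\B_kU,\B_{k'}U')\ne0$ implies $H_i(\B_{k+1}U,\B_{k'+1}U')\ne0$.

We may take $U$ and $U'$ in single Bernstein blocks. Choose a block $\mathfrak b$ such that the $\mathfrak b$-components $V,V'$ of $\B_kU,\B_{k'}U'$ satisfy $H_i(V,V')\neq0$. Choose an inertial class $\mathfrak c$ of characters of $G_1$ occurring in none of these three blocks, and let $E$ be the $\mathfrak c$-component of $\calG_1=\calS(G_1)$.

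By Proposition \ref{P:jacquet}, the $(\mathfrak b\times\mathfrak c)$-components of $r_{n_t,1}\B_{k+1}U$ and $r_{n_t,1}\B_{k'+1}U'$ are $V\boxtimes E$ and $V'\boxtimes E$. As $\mathfrak c$ does not occur in $\mathfrak b$, this component of the Jacquet functor is an equivalence from the block $\mathfrak b+\mathfrak c$ to $\mathfrak b\times\mathfrak c$ \cite{Ro}. Its inverse is its left adjoint. So $E\times V$ is a direct summand of $\B_{k+1}U$. By \eqref{E:frob} this summand contributes $H_i(V,V')\otimes\langle E,E\rangle\ne0$.
\end{proof}

\section{Proof of the main theorem I}

\subsection{From Jacquet modules to poles}

\begin{Lem}\label{L:arrow}
Let $\alpha,\beta$ be irreducible. If a left part of $\nu^{c/2}\alpha$ and a right part $B$ of $\beta$ have the same support $\theta$, then $\alpha\to\beta$.
\end{Lem}

\begin{proof}
Choose $\rho\nu^y\in\theta$ with $y$ maximal. Some Langlands segment of $B$ has the form $[x_0,y]_\rho$. It precedes no other segment, so $B$ embeds in some $B'\times\St[x_0,y]_\rho$. Thus $\St[x_0,y]_\rho$ is a right part of $\beta$.

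Let $x\ge x_0$ be maximal such that $\beta$ has a right part with support $[x,y]_\rho$. By the same argument and maximality, every such right part is $\St[x,y]_\rho$. Hence a Jacquet module of $\beta$ has a quotient $\beta'\boxtimes\St[x,y]_\rho$.

Write $\beta$ as a quotient of its standard module $\prod_j\St[a'_j,b'_j]_{\rho_j}$, ordered by decreasing $a'_j$. By the geometric lemma, $\St[x,y]_\rho$ is a quotient of some $\prod_j\St[a'_j,y_j]_{\rho_j}$ with $y_j\le b'_j$, empty factors being allowed. This product is again a standard module, so it has only one non-empty factor. Thus $\beta$ has a segment $[x,b']_\rho$ with $b'\ge y$. This segment belongs to $\beta^\sharp$, because $\rho\nu^x$ is a right part of $\beta$.

On the other hand, $\theta$ is a sum of upper portions of Langlands segments of $\nu^{c/2}\alpha$. One of these portions contains $\rho\nu^x$. Its segment $[a,b]_\rho$ satisfies $a\le x\le b\le y\le b'$. By \eqref{E:pole}, $L(s,\alpha\times(\beta^\sharp)^\vee)$ has a pole at $c/2$.

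The pair $(\beta^\vee,\alpha^\vee)$ also satisfies the hypothesis, and $(\alpha^\vee)^\sharp=(\alpha^\flat)^\vee$. This gives the other pole.
\end{proof}

\subsection{Removing factors}

\begin{Prop}\label{P:vanish}
Let $\sigma=\prod\sigma_i$ and $\pi=\prod\pi_j$ be irreducible of arbitrary degrees, with no oriented cycle. Let $n_0=\deg\sigma$ and $n_c=\deg\pi$. Then $H_{>0}(\B_\bn\sigma,\pi)=0$, and $H_0(\B_\bn\sigma,\pi)\ne0$ if and only if $\bn\ge\bd(\sigma)+\bd(\pi)^*$.
\end{Prop}

\begin{proof}
We induct on the total number of factors. If there are none, the group is trivial, and Lemma \ref{L:mono} shows that $\B_\bn\C\ne0$ exactly when $\bn\ge0$.

Otherwise some vertex $\alpha$ has no outgoing arrow. By Lemma \ref{L:transpose} the statement is symmetric in $\sigma$ and $\pi$, and an irreducible product may be reordered. So assume $\sigma=\alpha\times\beta$.

We claim that $H_*(A\times X,\pi)=0$ for every left part $A$ of $\nu^{c/2}\alpha$ and every $X$. By \eqref{E:frob}, the geometric lemma and the K\"unneth formula, it suffices to show that $H_*(A,B_1\times\cdots\times B_r)=0$ when each $B_i$ is a right part of some $\pi_j$. A second use of \eqref{E:frob} pairs $B_r$ with left parts of $A$. Their supports differ by Lemma \ref{L:arrow}, which proves the claim.

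Thus only the pieces with $a_c=0$ in Proposition \ref{P:product} contribute. They contribute
\[
\alpha^{[\ba]}\otimes H_*(\B_{\bn-\ba}\beta,\pi),
\]
which is concentrated in degree zero by induction. By \eqref{E:der} and induction, one of these is non-zero exactly when $\bn\ge\bd(\alpha)+\bd(\beta)+\bd(\pi)^*$. Note that the last entry of this inequality forces $d_c(\alpha)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:I}]
Take $\bn=\bw$. If $\ell(\sigma),\ell(\pi)\le c$, then $\bd(\sigma)+\bd(\pi)^*\le\bw$ by \eqref{E:convex}. Otherwise the inequality fails at the first or last entry.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:I}]
For (1), take $p=q=1$. For (2), factor $\sigma$ and $\pi$ into essentially square-integrable representations. By \eqref{E:pole}, each arrow raises the central exponent by at least $c/2$, so there is no cycle.

In (3) the arrows $\one_n\to\pi_1$ and $\pi_2\to\one_n$ are absent, so again there is no cycle. To compute the lift, put $k=\deg\pi_1$ and use Kudla's filtration of $r_{k,n-k}\omega_{n,m}$, with pieces $\lambda_0,\dots,\lambda_k$ \cite[Prop.~3.4]{CLLTZ}. For $j<k$, the $G_k$-module $\lambda_j$ has the form $\nu^{(m-n+k-j)/2}\one_{k-j}\times X$. Its first factor is a left part of $\nu^{m/2}\one_n$, so by Lemma \ref{L:arrow} it has no Ext with $\pi_1$. As in \cite[Cor.~3.5]{CLLTZ}, the remaining piece $\lambda_k$ gives
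\[
\Theta_{n,m}(\pi)\simeq\pi_1^\vee\times\Theta_{n-k,m-k}(\pi_2).
\]
Now apply Theorem \ref{T:old}(1) to $\pi_2$.
\end{proof}

\section{Proof of the main theorem II}

Put $h(\bn;X,X')=\sup\{i:H_i(\B_\bn X,X')\ne0\}$. It equals $h(\bn^*;X',X)$, and it is non-decreasing in $\bn$ by Lemma \ref{L:mono}.

\subsection{Inserting a factor}

\begin{Prop}\label{P:insert}
Let $\beta,\pi$ have finite length, and let $\alpha$ be irreducible with $\ell(\alpha)\le c$. Then
\[
h(\bn+\bd(\alpha);\alpha\times\beta,\pi)\ge h(\bn;\beta,\pi).
\]
\end{Prop}

\begin{proof}
We may assume $h:=h(\bn;\beta,\pi)\ge0$. Let $R=\C[T^{\pm1}]$, and let $\alpha_R=\alpha\otimes R$, where $g$ acts on $R$ by $T^{\operatorname{val}\det g}$.

The homology modules below need not be finitely generated, so we use a substitute for semicontinuity. Call an $R$-module $M$ \emph{almost free} if $\phi M$ is free for some $\phi\ne0$ in $R$. Since $R$ is a principal ideal domain, this class is closed under submodules and under quotients by torsion submodules. It is also closed under extensions. Indeed, if $M''=M/M'$ and $\phi M''$ is free, then $\phi M$ is the direct sum of $\phi M''$ and a submodule of $M'$.

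Filter $X=\B_{\bn+\bd(\alpha)}(\alpha_R\times\beta)$ by Proposition \ref{P:product}. Only $\ba\ge\bd(\alpha)$ occur, and $\ba=\bd(\alpha)$ is the lowest piece. Consider the homology of a piece against $\pi$.
\begin{itemize}
\item If $a_c>0$, it is killed by a non-zero element of $R$. To see this, use \eqref{E:frob}. A central uniformizer of $G_{a_c}$ acts by scalar multiples of $T^{a_c}$ on the pieces of a finite filtration of $\alpha_R^{[\ba]}$. It acts by scalars on the constituents of the Jacquet module of $\pi$.
\item If $a_c=0$, it is the free module $R\otimes\alpha^{[\ba]}\otimes H_*(\B_{\bn+\bd(\alpha)-\ba}\beta,\pi)$. This vanishes above degree $h$ by Lemma \ref{L:mono}. For the lowest piece it is non-zero in degree $h$.
\end{itemize}
So for every piece, $H_h$ is almost free and $H_{h+1}$ is torsion. Going up the filtration with the long exact sequences, we find that $H_h(X,\pi)$ is almost free and not torsion. It therefore has a non-zero free quotient, and $H_h(X,\pi)/(T-1)\ne0$. This last module embeds in $H_h(X/(T-1)X,\pi)$, and $X/(T-1)X=\B_{\bn+\bd(\alpha)}(\alpha\times\beta)$.
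\end{proof}

\subsection{One coupled pair}
Let $u=u([a,b]_\rho,l)$ and $u'=u([a',b']_{\rho'},l')$. Suppose that $L(s,u\times u'^\vee)$ has a pole at $c/2$. Then \eqref{E:pole} gives $\rho\simeq\rho'$, $a-a'+c/2\in\mathbb Z$, and
\begin{equation}\label{E:c1}
a+\tfrac c2\le a'+l'-1,\qquad b+\tfrac c2\le b'+l'-1 .
\end{equation}
If $u$ and $u'$ are coupled, then also
\begin{equation}\label{E:c2}
a'+\tfrac c2\le a+l-1,\qquad b'+\tfrac c2\le b+l-1 .
\end{equation}

\begin{Lem}\label{L:coupled}
If $L(s,u\times u'^\vee)$ has a pole at $c/2$ and $e(u)\ge e(u')$, then $u$ and $u'$ are coupled.
\end{Lem}

\begin{proof}
We have $a+b+l\ge a'+b'+l'$, so \eqref{E:c1} implies \eqref{E:c2}. The integer $\delta=\max(a'-a,b'-b)+c/2$ therefore lies in $[1-l',l-1]$. Write $\delta=j-i$ with $0\le j<l$ and $0\le i<l'$. Then
\[
a'+i+\tfrac c2\le a+j\le b'+i+\tfrac c2\le b+j,
\]
and \eqref{E:pole} gives the second pole.
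\end{proof}

\begin{Prop}\label{P:pair}
If $u,u'$ are coupled and $l,l'\le c$, then $h(\bd(u)+\bd(u')^*;u,u')>0$.
\end{Prop}

\begin{proof}
\emph{Step 1: choosing an intermediate level.} Put $t=b+l-b'-l'+c/2$, an integer. By \eqref{E:c1} and \eqref{E:c2}, $t<l$ and $c-t<l'$. Hence $0<t<c$. The essentially Speh representations $v=u\{t\}$ and $v'=u'\{c-t\}$ have the same largest exponent in their supports, namely
\[
y=b+l-1-\tfrac t2=b'+l'-1-\tfrac{c-t}2 .
\]

Let $x=a+l-1-t/2$ and $x'=a'+l'-1-(c-t)/2$. By symmetry assume $x\le x'$. The last row of $v$ is $[x,y]_\rho$ and $x'\le y$, so $\St[x,x']_\rho$ is a right part of $v$. The last column of $v'$ is $[a'+(c-t)/2,x']_\rho$, which contains $[x,x']_\rho$ by \eqref{E:c2}. So $Z([x,x']_\rho)$ is a right part of $v'$.

By \eqref{E:dual}, there exist right parts $v_2$ of $v$ and $v'_2$ of $v'$ with $H_*(v_2,v'_2)\ne0$. Choose such a pair of maximal degree $d>0$. Let $v_1\boxtimes v_2$ and $v'_1\boxtimes v'_2$ be the corresponding summands of the Jacquet modules. Then
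\[
H_{>0}(v_2,v_2')\neq0.
\]
Indeed, if $H_0\neq0$, then $v_2\simeq v'_2$, and unramified twisting gives a non-split self-extension.

\emph{Step 2: choosing the ranks.} Define
\[
n_s=d_s(u)+d_{t-s}(v'_1)\quad(s\le t),\qquad n_s=d_{c-s}(u')+d_{s-t}(v_1)\quad(s\ge t).
\]
The two formulas agree at $s=t$. By Section \ref{S:speh}, $d_j(v_1)\le d_j(v)=d_{t+j}(u)$, and similarly for $v'_1$. Hence $\bn\le\bd(u)+\bd(u')^*$, with $n_0=\deg u$ and $n_c=\deg u'$. By Lemma \ref{L:mono} it suffices to show that $h(\bn;u,u')>0$. We have
\[
H_*(\B_\bn u,u')=H_*(X,X'),\qquad X=\B_{(n_0,\dots,n_t)}u,\quad X'=\B_{(n_c,\dots,n_t)}u'.
\]

\emph{Step 3: localizing.} Let $\theta=\supp v+\supp v'_1$. It does not contain $\rho\nu^{y+1}$. Apply Proposition \ref{P:product} to $u\times\C$. The lowest piece of $X$ is $v\times W$, where $W=\B_{(d_t(v'_1),\dots,d_0(v'_1))}\C$ is projective. By Lemma \ref{L:transpose} and \eqref{E:min}, $\langle W,v'_1\rangle=\C$.

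Each derivative removes at most $k=b-a+1$ boxes from $u$, and the lowest piece is the only one that removes $k$ boxes at every step. So every other piece involves left parts of $\nu^{t/2}u$ with more than $k(l-t)$ boxes. These contain the box $(l-t+1,1)$, that is, $\rho\nu^{y+1}$. Hence the other pieces are null at $\theta$.

Likewise $X'$ has lowest piece $v'\times W'$, with $W'$ projective and $\langle W',v_1\rangle=\C$, and its other pieces are null at $\theta$. After localization at the maximal ideal of $\fZ(G_{n_t})$ defined by $\theta$, we may therefore replace $H_*(X,X')$ by
\[
H_*(v\times W,v'\times W')=H_*\big(W\boxtimes v,\ r_{\deg W,\deg v}(v'\times W')\big).
\]

\emph{Step 4: computing.} The geometric lemma filters the last argument according to the degree $j$ of the portion of $v'$ that goes to the second factor. Since $\deg W=\deg v'-d$, we have $j\ge d$. By \eqref{E:frob} and the K\"unneth formula, the homology of the $j$-th piece is a direct sum of terms, each having a tensor factor $H_*(A,A')$. Here $A,A'$ are right parts of $v,v'$ of degree $j$. For $j>d$ these terms vanish, by the maximality of $d$. Only the piece $j=d$ remains, and its homology has the direct summand
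\[
\langle W,v'_1\rangle\otimes\langle W',v_1\rangle\otimes H_*(v_2,v'_2).
\]
The center acts on this summand through $\theta$, so it survives the localization. It is non-zero in some positive degree by Step 1.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{T:II}]
An oriented cycle contains an arrow along which the central exponent does not increase. By Lemma \ref{L:coupled}, the ends of this arrow are coupled. So if there is no coupled pair, Theorem \ref{T:I} gives the vanishing.

Conversely, let $\sigma=\alpha\times u$ and $\pi=\alpha'\times u'$ with $u,u'$ coupled. Apply Proposition \ref{P:pair}, and then Proposition \ref{P:insert} once on each side. This gives $h(\bd(\sigma)+\bd(\pi)^*;\sigma,\pi)>0$. By \eqref{E:convex} and Lemma \ref{L:mono}, $h(\bw;\sigma,\pi)>0$.

For Arthur type representations all factors have central exponent zero. The last assertion thus follows from Lemma \ref{L:coupled}.
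\end{proof}

\section{Proof of the main theorem III}

Write $\sigma=\prod u_j$ with $u_j=u([a_j,b_j]_{\rho_j},l_j)$. If $\ell(\sigma)\le c$, define the \emph{critical segments}
\[
\Gamma_j=\big[a_j+l_j-1-\tfrac c2,\ b_j+\tfrac c2\big]_{\rho_j}.
\]
The degree of $\Gamma_j$ is $f_j(c+1+k_j-l_j)$. Denote its lower and upper ends by $g_j^-$ and $g_j^+$. We show that projectivity fails exactly at the supports containing a critical segment.

\subsection{Local projectivity}
The module $\Omega_\sigma$ need not be finitely generated in a block, so we do not test it on irreducible representations. Instead, call $X$ \emph{projective at} $\theta$ if some $z\in\fZ(G)$ with $z(\theta)\ne0$ kills $\Ext^{>0}_G(X,V)$ for all $V$. Equivalently, some such $z:X\to X$ factors through a projective module. This property is stable under extensions, and it holds if $X$ is null at $\theta$. If it holds at every $\theta$, then $X$ is projective, by the Nullstellensatz in each block.

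A \emph{component} of $\theta$ consists of all its elements, with multiplicity, that lie in one maximal segment contained in $\theta$.

\begin{Lem}\label{L:local}
Let $\theta=\theta_2+\theta_1$, where $\theta_1$ is a component, and let $b=\deg\theta_2$, $a=\deg\theta_1$. If $r_{b,a}X$ is projective at $(\theta_2,\theta_1)$, then $X$ is projective at $\theta$.
\end{Lem}

\begin{proof}
Let $y\in\fZ(G_b\times G_a)$ be given by the hypothesis, and let $\bar r$ be the opposite Jacquet functor. Consider the natural map
\[
\epsilon_V:\Ind\bar rV\xrightarrow{\ y\ }\Ind\bar rV\longrightarrow V,
\]
whose second arrow is the counit of the second adjunction. By Frobenius reciprocity, $\epsilon_V$ induces zero on $\Ext^{>0}(X,-)$.

An irreducible $V$ with support $\theta$ has the form $\pi_2\times\pi_1$ with $\supp\pi_i=\theta_i$ \cite[Prop.~8.5]{Ze}. As $y$ acts on $\pi_2\boxtimes\pi_1$ by a non-zero scalar, $\epsilon_V\ne0$.

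Let $\mathcal P$ be a finitely generated projective generator of the block of $\theta$. Then $\operatorname{coker}\epsilon_{\mathcal P}$ is finitely generated and has no irreducible quotient with support $\theta$. By Nakayama's lemma it is killed by some $z$ in the center of the block with $z(\theta)\ne0$. Hence $z$ kills $\operatorname{coker}\epsilon_V$ for every $V$.

Let $i\geq1$, and suppose that $z^r$ kills $\Ext^{i+1}(X,-)$. For $\xi\in\Ext^i(X,V)$, the class $z\xi$ comes from the image of $\epsilon_V$. Then $z^{r+1}\xi$ comes from the source of $\epsilon_V$, so it is zero. Since the cohomological dimension is finite, descending induction on $i$ finishes the proof.
\end{proof}

\begin{Prop}\label{P:proj}
Let $\sigma$ be of Speh type with $\ell(\sigma)\le c$, and suppose that $\theta$ contains no $\Gamma_j$. Then $\B_\bn\sigma$ is projective at $\theta$ for every $\bn$ with $n_0=\deg\sigma$ and $n_c=\deg\theta$.
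\end{Prop}

\begin{proof}
We induct on $\deg\sigma+\deg\theta$. If $\deg\sigma=0$, use Proposition \ref{P:jacquet}. Otherwise there are two cases.

$\bullet$ \emph{Case 1: some $g_i^+$ is not in $\theta$.} Write $\sigma=u_i\times\beta$ and apply Proposition \ref{P:product}. Every left part of $\nu^{c/2}u_i$ has $g_i^+$ in its support, so the pieces with $a_c>0$ are null at $\theta$. The others are multiples of $\B_{\bn-\ba}\beta$, which is projective at $\theta$ by induction.

$\bullet$ \emph{Case 2: all $g_j^+$ lie in $\theta$.} Choose $g_i^+$ with maximal exponent, and let $\theta_1$ be its component. No $g_j^-$ lies in $\theta_1$, since otherwise $\Gamma_j\subset\theta_1$. Put $\theta_2=\theta-\theta_1$ and apply Proposition \ref{P:jacquet} with $a=\deg\theta_1$. Every right part of $\nu^{-c/2}\sigma$ has some $g_j^-$ in its support, so the pieces with $a_c>0$ are null at $(\theta_2,\theta_1)$. The others are $\B_{\bn-\ba^*}\sigma\boxtimes\calG_\ba$, which are projective at $(\theta_2,\theta_1)$ by induction. Now use Lemma \ref{L:local}.
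\end{proof}

\subsection{Failure of projectivity}

\begin{Prop}\label{P:nonproj}
Let $\sigma$ be of Speh type.
\begin{enumerate}
\item Suppose that $\ell(\sigma)\le c$, and that $\theta$ has degree $n$ and contains some $\Gamma_j$. Then $\Ext^{>0}_{G_n}(\Omega_\sigma,\pi)\neq0$ for some irreducible $\pi$ with support $\theta$.
\item If $\ell(\sigma)>c$, then $\Ext^1_{G_n}(\Omega_\sigma,\pi)\ne0$ for some irreducible $\pi$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Put $t=l_j-1$ and $\Delta=[a_j+t/2,b_j+t/2]_{\rho_j}$. Then $u_j\{t\}=\St(\Delta)$ and $Z(\Gamma_j)\{c-t\}=Z(\Delta)$. Let $n_s=d_s(u_j)$ for $s\le t$, and $n_s=d_{c-s}(Z(\Gamma_j))$ for $s\ge t$. This sequence is convex. By \eqref{E:min} and \eqref{E:dual}, $h(\bn;u_j,Z(\Gamma_j))\ge k_j$.

Write $\sigma=\alpha\times u_j$, and let $\alpha'$ be the generic irreducible representation with support $\theta-\Gamma_j$. The sequence $\bn+\bd(\alpha)+\bd(\alpha')^*$ is convex. Proposition \ref{P:insert}, \eqref{E:convex} and Lemma \ref{L:mono} give
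\[
h(\bw;\sigma,\alpha'\times Z(\Gamma_j))\ge k_j>0 .
\]
So some constituent of $\alpha'\times Z(\Gamma_j)$ has the required property.

(2) By Propositions \ref{P:product} and \ref{P:jacquet}, the non-zero module $Y=\B_\bw\sigma$ has a finite filtration with pieces $A\times W$. Here $A$ is irreducible and $W$ is a direct sum of $\calG_\ba$'s. Hence $Y$ has an irreducible quotient $\pi$.

Every $A$ has positive degree, because $d_c(\sigma)>0$. As in the proof of Proposition \ref{P:insert}, it follows that $M=H_0(Y,\pi_R)$ is killed by a non-zero element of $R$. Since $M/(T-1)M=H_0(Y,\pi)\ne0$, the kernel of $T-1$ on $M$ is non-zero. This kernel is a quotient of $H_1(Y,\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:III}]
Clearly (1) implies (2). Proposition \ref{P:nonproj} shows that (2) implies (3).

Assume (3). If $l_j>c$ for some $j$, then
\[
f_j(c+1+k_j-l_j)\le f_jk_j\le f_jk_jl_j-(l_j-1)\le N-c\le n,
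\]
a contradiction. So $\ell(\sigma)\le c$, and no support of degree $n$ contains a critical segment. Proposition \ref{P:proj} now gives (1).
\end{proof}

\section{Low rank examples}\label{S:ex}

In both examples $\sigma=\one_n$.

$\bullet$ \emph{The hypothesis of Theorem \ref{T:I} is weaker than that of Theorem \ref{T:old}(1).} Let $n=m=5$, $\pi_1=\nu^{-1/2}\one_1$ and $\pi_2=u([-\frac12,\frac12]_{\one_1},2)$. Their supports have the same smallest element, so $\pi=\pi_1\times\pi_2$ is irreducible by Tadi\'c's criterion \cite{Ta14}. Both $L(s,\pi)$ and $L(s,\pi^\vee)$ have a pole at $1/2$, whereas $L(s,\pi_1^\vee)$ and $L(s,\pi_2)$ do not. By Corollary \ref{C:I}(3), the higher Ext spaces vanish and $\Theta_{5,5}(\pi)=\pi^\vee$. In particular, the converse asked about in \cite[Que.~1.12]{CLLTZ} fails in equal rank.

$\bullet$ \emph{The converse of Theorem \ref{T:I} fails outside Speh type.} Let $n=4$, $m=6$, and
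\[
\pi=LQ\big(\nu^{3/2}\times\St[-\tfrac12,\tfrac12]_{\one_1}\times\nu^{-3/2}\big).
\]
Its support is the segment $\Gamma=[-\frac32,\frac32]_{\one_1}$, so $\pi$ is not a proper product \cite[\S2]{Ze}. It has the right part $\nu^{3/2}$ and the left part $\nu^{-3/2}$. Lemma \ref{L:arrow} thus gives a cycle $\one_4\to\pi\to\one_4$.

Nevertheless the higher Ext spaces vanish. By \cite[\S2]{Ze}, every irreducible $\tau\ne\one_4$ with support $\Gamma$ is a quotient of some $\nu^x\times\tau'$ with $x\ne3/2$. By \cite[Cor.~3.5]{CLLTZ} and the projectivity of $\omega_{3,5}$, this product has no higher Ext with $\omega_{4,6}$. So for $i>0$, the space $\Ext^i(\omega_{4,6},\tau)$ embeds in $\Ext^{i+1}(\omega_{4,6},\kappa)$, where the kernel $\kappa$ also has support $\Gamma$. Moreover $\Ext^{\ge2}(\omega_{4,6},\one_4)=0$ by \cite[Thm.~1.7]{CLLTZ}. Descending induction on $i$ gives $\Ext^{>0}(\omega_{4,6},\tau)=0$ for all such $\tau$, and in particular for $\pi$.

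\begin{thebibliography}{CLLTZ25}

\bibitem[APS17]{APS} J. Adams, D. Prasad and G. Savin, Euler--Poincar\'e characteristic for the oscillator representation, in \emph{Representation theory, number theory, and invariant theory}, Progr. Math. 323 (2017), 1--22.

\bibitem[Ber84]{Be} J. Bernstein, Le ``centre'' de Bernstein (r\'edig\'e par P. Deligne), in \emph{Repr\'esentations des groupes r\'eductifs sur un corps local}, Hermann, 1984, 1--32.

\bibitem[BZ77]{BZ} I. N. Bernstein and A. V. Zelevinsky, Induced representations of reductive $p$-adic groups I, \emph{Ann. Sci. \'Ec. Norm. Sup.} 10 (1977), 441--472.

\bibitem[Cha21]{Ch21} K. Y. Chan, Homological branching law for $(\mathrm{GL}_{n+1}(F),\mathrm{GL}_n(F))$: projectivity and indecomposability, \emph{Invent. Math.} 225 (2021), 299--345.

\bibitem[Cha22]{Ch22} K. Y. Chan, Restriction for general linear groups: the local non-tempered Gan--Gross--Prasad conjecture (non-Archimedean case), \emph{J. Reine Angew. Math.} 783 (2022), 49--94.

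\bibitem[Cha23]{Ch23} K. Y. Chan, Ext-multiplicity theorem for standard representations of $(\mathrm{GL}_{n+1},\mathrm{GL}_n)$, \emph{Math. Z.} 303 (2023); arXiv:2104.11528.

\bibitem[CQ26]{CQ} K. Y. Chan and M. S. Qadri, An inductive Ext non-vanishing theorem for the $p$-adic general linear group, arXiv:2601.20635.

\bibitem[CS19]{CS19} K. Y. Chan and G. Savin, Bernstein--Zelevinsky derivatives: a Hecke algebra approach, \emph{Int. Math. Res. Not.} (2019), 731--760.

\bibitem[CS21]{CS21} K. Y. Chan and G. Savin, A vanishing Ext-branching theorem for $(\mathrm{GL}_{n+1}(F),\mathrm{GL}_n(F))$, \emph{Duke Math. J.} 170 (2021), 2237--2261.

\bibitem[CLLTZ25]{CLLTZ} R. Chen, Y. Li, X. Long, C. Tang and J. Zou, Godement--Jacquet L-function and homological theta lifting, arXiv:2507.07531.

\bibitem[Dro26]{Dr} J. Droschl, Higher theta lifts via BGG resolutions, arXiv:2611.07090.

\bibitem[FSX18]{FSX} Y. Fang, B. Sun and H. Xue, Godement--Jacquet L-functions and full theta lifts, \emph{Math. Z.} 289 (2018), 593--604.

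\bibitem[GW26]{GW} Z. Geng and K. Wu, Archimedean homological theta lifting for type II dual pairs, arXiv:2612.50489.

\bibitem[JPSS83]{JPSS} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika, Rankin--Selberg convolutions, \emph{Amer. J. Math.} 105 (1983), 367--464.

\bibitem[KL12]{KL} A. Kret and E. Lapid, Jacquet modules of ladder representations, \emph{C. R. Math. Acad. Sci. Paris} 350 (2012), 937--940.

\bibitem[NP20]{NP} M. Nori and D. Prasad, On a duality theorem of Schneider--Stuhler, \emph{J. Reine Angew. Math.} 762 (2020), 261--280.

\bibitem[Roc02]{Ro} A. Roche, Parabolic induction and the Bernstein decomposition, \emph{Compositio Math.} 134 (2002), 113--133.

\bibitem[Tad86]{Ta86} M. Tadi\'c, Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case), \emph{Ann. Sci. \'Ec. Norm. Sup.} 19 (1986), 335--382.

\bibitem[Tad14]{Ta14} M. Tadi\'c, Irreducibility criterion for representations induced by essentially unitary ones (case of non-Archimedean $\mathrm{GL}(n,\mathcal A)$), \emph{Glas. Mat.} 49 (2014), 123--161.

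\bibitem[Wu26]{Wu} K. Wu, On irreducibility and multiplicity one property for non-Archimedean type-II theta lifting, arXiv:2609.39683.

\bibitem[Zel80]{Ze} A. V. Zelevinsky, Induced representations of reductive $p$-adic groups II, \emph{Ann. Sci. \'Ec. Norm. Sup.} 13 (1980), 165--210.

\end{thebibliography}

\end{document}
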